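\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,indentfirst,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ch}{ch}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\mul}{\mathbf{Mult}_G^+}
\newcommand{\Mod}{\mathbf{Mod}_{G^\vee}}
\newcommand{\Gm}{\mathbb{G}_{\mathbf m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\wo}{\overline{w_0}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Main}[Thm]{Main Theorem}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}
\title{Geometric Multiplicities from Weyl's Character Formula}
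\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Keywords:} Tensor products, Total positivity, Tropicalization}}

\begin{abstract}
Berenstein and Li showed that the positive geometric multiplicities of a reductive group $G$ form a monoidal category, and that tropicalization turns its product into the tensor product of modules over the Langlands dual group. We derive both statements from two identities in $\SL_2$ and Weyl's character formula. The associator is the passage between the two Gauss decompositions of one group element, and the tensor product multiplicities come from a sign-reversing involution on tropical points. We also make precise the sense in which the resulting functor is monoidal: in general its target must carry a non-standard associativity constraint.
\end{abstract}

\tableofcontents

\section{Introduction}

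This paper has two aims:
\begin{itemize}
\item To give short, self-contained proofs of both Main Theorems of Berenstein and Li \cite[Sections 4 and 5]{BL}.
\item To settle which associativity constraint makes their functor monoidal.
\end{itemize}
Let $G$ be a split connected reductive group over $\mathbb Q$, with Cartan subgroup $H$ and maximal unipotent subgroup $U$. A \emph{positive geometric multiplicity} is a positive variety $M$ with a potential and a positive map to $H$. These objects form a category $\mul$ with a product $M\star N=M\times N\times U$. As in \cite{BL}, monoidal categories are not required to have a unit.

\begin{Thm}[Theorem \ref{main1}]
The associator of Berenstein and Li is a positive isomorphism, and it makes $\mul$ a monoidal category.
\end{Thm}

A tropical point of $M$ lies over a coweight $\lambda$ of $G$. When $\lambda$ is dominant, attach to the point the irreducible module $V_\lambda$ of the Langlands dual group $G^\vee$. The direct sum of these modules is denoted by $\V(M)$.

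\begin{Thm}[Theorem \ref{main2}]\label{intro2}
There are natural isomorphisms $\V(M)\otimes\V(N)\cong\V(M\star N)$. They make $\V$ a monoidal functor to the category of $G^\vee$-modules, taken with its usual tensor product and a suitable associativity constraint.
\end{Thm}

\begin{Rmk}
The constraint on the target is not discussed in \cite{BL}. If one insists on the usual constraint, the assertion that $\V$ is (strong) monoidal is false, already for $G=\PGL_2$; we prove this in Proposition \ref{nogo}. The printed definition of a morphism also needs two adjustments before the theorems make sense. They are explained in Remark \ref{conventions}.
\end{Rmk}

The heart of Theorem \ref{intro2} is that the tropical points of $H\star H$ count tensor product multiplicities (Theorem \ref{count}). Berenstein and Zelevinsky \cite{BZ} obtained such formulas from canonical bases, and Goncharov and Shen \cite{GS} related them to the geometric Satake correspondence. The proof in \cite{BL} quotes the theorem of Berenstein and Kazhdan that tropicalization produces Kashiwara's crystal bases \cite[Theorem 6.15]{BK2}. That theorem rests in turn on strongly positive unipotent bicrystals and on Joseph's characterization of closed families of crystals. The positivity of the associator is deduced in \cite{BL} from further results of \cite{BK2,BZ}.

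We use none of these results. Besides basic structure theory and the functoriality of tropicalization, the only input is Weyl's formula. One reduced word is fixed throughout, so not even the rank two transition maps between reduced words are needed. The key observation is that, in suitable coordinates, the tropical points of $H\star H$ are cut out of a finite set with a Weyl-symmetric character by lower bounds on the individual coordinates. A reflection determined by the first violated bound cancels all the other points in Weyl's formula.

Several ingredients are borrowed, although we prove them here. Cancellation at a first violation is the method of Littelmann \cite{Li}, axiomatized by Stembridge \cite{St} through his timing patterns. The operators of Lemma \ref{operators} and the description \eqref{string} of their strings are due to Berenstein and Kazhdan \cite{BK1,BK2,BK3}. Lemmas \ref{exchange} and \ref{twist} are known facts of total positivity \cite{Lu,FZ,BZ}. The associator is a form of the flip of Fock and Goncharov \cite{FG}, which Zickert and Gilles also study through factorizations of a group element; see \cite[Section 7.4]{Gi}. In type $A$, associativity constraints of the kind in Theorem \ref{intro2} occur in the work of Davydov \cite{Da} and of Henriques and Kamnitzer \cite{HK} on crystals. Our contribution is to run the cancellation directly on the tropical coordinates, and to reduce the rest of both theorems to the two lemmas.

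Sections \ref{s:pos} and \ref{s:cell} set up positivity and prove these lemmas. Section \ref{s:mult} states the theorem on the category, and Section \ref{s:mod} states the results on the functor. The proofs occupy the last two sections.

\section{Positive Varieties and Tropicalization}\label{s:pos}

A nonzero rational function on a split torus $S$ is \emph{positive} if it is a ratio of Laurent polynomials with nonnegative coefficients. A rational map of tori is positive if it pulls characters back to positive functions. Positive maps can always be composed, even when they are not dominant. A \emph{positive isomorphism} is a positive birational map whose inverse is positive.

For a cocharacter $\xi\in X_*(S)$ and a Laurent polynomial $f$, let $v_\xi(f)$ be the least value of $\langle\chi,\xi\rangle$ over the characters $\chi$ occurring in $f$, with $v_\xi(0)=+\infty$. This extends to a valuation on all rational functions. If $f$ is positive or zero, its \emph{tropicalization} is $f^t(\xi):=v_\xi(f)$. It is computed from any subtraction-free expression by replacing $(+,\times,/)$ with $(\min,+,-)$. Positive maps are tropicalized coordinatewise, and $(f\circ g)^t=f^t\circ g^t$ \cite[Corollary 2.10]{BK1}. In particular, positive isomorphisms tropicalize to bijections, and $f^t(0)=0$ for every positive map $f$.

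Let $F=\sum_j f_jc^j$ be a positive function on $S\times\Gm$, where $c$ is the last coordinate and the finitely many $f_j$ are arbitrary rational functions on $S$. Clearing the denominators of the $f_j$ shows that
\begin{equation}\label{gauss}
F^t(\xi,z)=\min_j\big(v_\xi(f_j)+jz\big).
\end{equation}

A \emph{positive variety with potential} is an irreducible variety $M$ with a birational chart $S\to M$, given up to positive isomorphism, and a rational function $\Phi_M$ that is positive or zero in the chart. Its set of \emph{tropical points} is
\[
M^t:=\{\xi\in X_*(S)\mid \Phi_M^t(\xi)\geqslant0\}.
\]

\section{The Big Bruhat Cell as a Positive Variety}\label{s:cell}

\subsection{Notation}

Let $B=HU$ and $B^-=HU^-$ be opposite Borel subgroups, and let $W$ be the Weyl group. For $i\in I$, let $\alpha_i$ and $\alpha_i^\vee$ be the simple roots and coroots, and let $x_i(t)\in U$ and $y_i(t)\in U^-$ be the one-parameter subgroups of a pinning. Put $\overline{s_i}=x_i(-1)y_i(1)x_i(-1)$, and let $\overline w$ be the product of the $\overline{s_i}$ along a reduced word for $w\in W$. For the longest element $w_0$, define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. We use the standard facts (see \cite[Chapters 8 and 9]{Sp})
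\begin{equation}\label{standard}
\wo\, x_i(t)\,\wo^{-1}=y_{i^*}(-t),\qquad
U\overline vU\overline wU=U\overline{vw}U\quad\text{if }\ell(vw)=\ell(v)+\ell(w).
\end{equation}
The elements $x_i(s)$ and $y_j(a)$ commute for $i\neq j$. Multiplication of $2\times2$ matrices gives
\begin{align}
y_i(a)\,x_i(s)&=x_i(s/r)\,r^{-\alpha_i^\vee}\,y_i(a/r),\qquad r=1+as,\label{R1}\\
y_i(a)&=x_i(1/a)\,a^{-\alpha_i^\vee}\,\overline{s_i}\,x_i(1/a).\label{R2}
\end{align}

Fix a reduced word $(i_1,\ldots,i_m)$ for $w_0$, and put
\[
x(p)=x_{i_1}(p_1)\cdots x_{i_m}(p_m),\qquad y(a)=y_{i_m}(a_m)\cdots y_{i_1}(a_1).
\]
These are birational charts of $U$ and $U^-$ \cite{Lu,FZ}. The chart $x(p)$ is one of those defining the positive structure of $U$ in \cite{BL}. On $B^-$ we use the chart $(\gamma,a)\mapsto\gamma y(a)$, with $\gamma\in H$. Put $w_k=s_{i_m}\cdots s_{i_{k+1}}$, which agrees with $w_0$ for $k=0$. The cocharacters $\beta_k=w_k\alpha_{i_k}^\vee$, $1\leqslant k\leqslant m$, are positive coroots.

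An element of the big cell $B\wo B$ factors uniquely as
\[
g=L(g)\,\hw(g)\,\wo\,R(g),\qquad L(g),R(g)\in U,\quad \hw(g)\in H.
\]
Let $\chi$ be the additive character of $U$ with $\chi(x_i(t))=t$ for all $i$. The \emph{Berenstein--Kazhdan potential} is $\Phi_{BK}(g)=\chi(L(g))+\chi(R(g))$. For $u,u'\in U$ we have
\begin{equation}\label{linear}
\hw(ugu')=\hw(g),\qquad \Phi_{BK}(ugu')=\chi(u)+\Phi_{BK}(g)+\chi(u').
\end{equation}

\subsection{Two factorization lemmas}

\begin{Lem}\label{exchange}
Let $Y(a)$ be a product of $y_j$'s and $X(p)$ a product of $x_j$'s, along any two words. Then
\[
Y(a)X(p)=h\,X(p')Y(a'),
\]
where $(a,p)\mapsto(a',p')$ is a positive isomorphism and $(a,p)\mapsto h\in H$ is positive. In particular, the equation $bu=vb'$ defines a positive isomorphism $B^-\times U\to U\times B^-$, $(b,u)\mapsto(v,b')$.
\end{Lem}
\begin{proof}
Exchange adjacent factors one pair at a time. By \eqref{R1}, the only nontrivial exchange is $y_i(a)x_i(s)=r^{-\alpha_i^\vee}x_i(sr)y_i(a/r)$. Moving $r^{-\alpha_i^\vee}$ to the far left multiplies the parameters that it passes by integer powers of $r$. Since
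\[
r=1+as=1+(sr)(a/r)
\]
is positive in the old parameters and in the new ones, each step is a positive isomorphism. For the last assertion, write $\gamma y(a)x(p)=\gamma'x(p')y(a')$ with $\gamma'=\gamma h$. Moving $\gamma'$ past $x(p')$ is an invertible monomial change of coordinates.
\end{proof}

\begin{Lem}\label{twist}
There are positive isomorphisms $a\mapsto p$ and $a\mapsto q$ of $\Gm^m$ such that $R(y(a))=x(p)$ and $L(y(a))=x(q)$. For $b=\gamma y(a)$ we have
\begin{equation}\label{formulas}
\hw(b)=\gamma\prod_k a_k^{-\beta_k}=\gamma\prod_k p_k^{\beta_k},\qquad
\Phi_{BK}(b)=\sum_k\big(p_k+\alpha_{i_k}(\gamma)q_k\big).
\end{equation}
The maps $(\hw,R)\colon B^-\to H\times U$ and $(L,\hw)\colon B^-\to U\times H$ are positive isomorphisms.
\end{Lem}
\begin{proof}
We construct by induction on $k$ a positive isomorphism $p\mapsto a$ of $\Gm^k$ such that
\[
B\,\wo\,x_{i_1}(p_1)\cdots x_{i_k}(p_k)=B\,\overline{w_k}\,y_{i_k}(a_k)\cdots y_{i_1}(a_1).
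\]
The case $k=0$ is trivial. Multiply the identity for $k-1$ on the right by $x_{i_k}(p_k)$, and apply Lemma \ref{exchange}. The right side becomes
\[
B\,\overline{w_k}\,\overline{s_{i_k}}\,x_{i_k}(s)\,y_{i_{k-1}}(a'_{k-1})\cdots y_{i_1}(a'_1),
\]
where $(a,p_k)\mapsto(a',s)$ is a positive isomorphism. Since $w_k\alpha_{i_k}$ is a positive root, \eqref{R2} gives $B\,\overline{w_k}\,\overline{s_{i_k}}\,x_{i_k}(s)=B\,\overline{w_k}\,y_{i_k}(1/s)$. This completes the induction, and the case $k=m$ is the assertion about $R$. For $L$, take the same identity for the reversed word. Then apply the anti-automorphism of $G$ that fixes all $x_i(t)$ and $y_i(t)$ and inverts $H$. It fixes $\wo$, so the result reads $x(q)\,\wo B=y(a)B$. The formula for $\Phi_{BK}$ follows.

By \eqref{R2} and \eqref{standard}, the element $\eta=\hw(y(a))$ equals $\prod a_k^{-\beta_k}$. Next, the equation $y(a)=x(q)\,\eta\,\wo\,x(p)$ and \eqref{standard} give
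\[
y_{i_m^*}(p_m)\cdots y_{i_1^*}(p_1)=\wo\,x(p)^{-1}\wo^{-1}
=\big(\wo\,y(a)^{-1}\wo^{-1}\big)\,\wo\,x(q)\,\eta\ \in\ U\,w_0(\eta)\,\wo\,U.
\]
The formula just proved, for the word $(i_1^*,\ldots,i_m^*)$, shows that the left side has $\hw=\prod p_k^{w_0\beta_k}$. Hence $\eta=\prod p_k^{\beta_k}$.

Finally, $(\hw,R)$ sends $\gamma y(a)$ to $(\gamma\eta,x(p))$, and $(L,\hw)$ sends $y(a)\gamma$ to $(x(q),\eta\,w_0(\gamma))$. In both cases $a$, and then $\gamma$, is recovered by positive formulas. The charts $\gamma y(a)$ and $y(a)\gamma$ differ by an invertible monomial map.
\end{proof}

\section{Geometric Multiplicities}\label{s:mult}

The constructions of this section are those of \cite[Section 4]{BL}.

\subsection{The model space}

Let $U^{n+1}$ act on $G^n$ by $(g_j)\mapsto(u_{j-1}g_ju_j^{-1})$, and put $\pi(g_1,g_2)=R(g_1)L(g_2)$. The orbit of a pair of elements of the big cell is determined by the point
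\[
(u,h_1,h_2)=\big(\pi(g_1,g_2),\hw(g_1),\hw(g_2)\big)\in M^{(2)}:=U\times H^2,
\]
since this orbit contains $(h_1\wo u,h_2\wo)$. By \eqref{linear}, the expressions
\[
\hw_2=\hw(g_1g_2),\qquad \overline\Delta_2=\Phi_{BK}(g_1)+\Phi_{BK}(g_2)-\Phi_{BK}(g_1g_2)
\]
are invariant, so they define rational maps on $M^{(2)}$.

\begin{Pro}\label{model}
The map $(b,h)\mapsto(R(b),\hw(b),h)$ is a positive isomorphism $B^-\times H\to M^{(2)}$. In the coordinates $b=\gamma y(a)$ and $h$,
\[
\hw_2=\gamma h,\qquad \overline\Delta_2=\Phi_{BK}(b)+\sum_k\alpha_{i_k}(h)\,a_k.
\]
In particular, $\hw_2$ and $\overline\Delta_2$ are positive.
\end{Pro}
\begin{proof}
The first claim is contained in Lemma \ref{twist}. The point $(R(b),\hw(b),h)$ comes from the pair $(g_1,g_2)=(b,h\wo)$, and $\Phi_{BK}(g_2)=0$. By \eqref{standard},
\[
g_1g_2=\gamma h\,\wo\;x_{i_m^*}\big(-\alpha_{i_m}(h)a_m\big)\cdots x_{i_1^*}\big(-\alpha_{i_1}(h)a_1\big),
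\]
from which both formulas are read off.
\end{proof}

\subsection{The category and its associator}

\begin{Def}\label{category}
An object of $\mul$ is a positive variety with potential $(M,\Phi_M)$, together with positive maps $\hw_M\colon M\to H$ and $\pi_M\colon M\to S_M$, where $S_M$ is a split torus. A morphism $M\to N$ is a positive map $f$ such that $\hw_N\circ f=\hw_M$ and $\Phi_M-f^*\Phi_N$ is positive or zero. The product is $M\star N=M\times N\times U$, with
\begin{gather*}
\Phi_{M\star N}=\Phi_M+\Phi_N+\overline\Delta_2(u,\hw_M,\hw_N),\qquad
\hw_{M\star N}=\hw_2(u,\hw_M,\hw_N),\\
\pi_{M\star N}=(\pi_M,\pi_N,\hw_M,\hw_N).
\end{gather*}
On morphisms, $f\star g=f\times g\times\id_U$.
\end{Def}

By Proposition \ref{model}, $\star$ is a bifunctor on $\mul$. Write $\HH$ for the object $H$ with zero potential, $\hw=\id$ and trivial $\pi$. Then $\HH\star\HH=M^{(2)}$.

For a generic triple $(g_1,g_2,g_3)$ with $h_j=\hw(g_j)$, consider the $U^4$-invariant points of $U^2\times H^3$
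\begin{align*}
F_{12,3}&=\big(\pi(g_1,g_2),\ \pi(g_1g_2,g_3);\ h_1,h_2,h_3\big),\\
F_{1,23}&=\big(\pi(g_1,g_2g_3),\ \pi(g_2,g_3);\ h_1,h_2,h_3\big).
\end{align*}
We shall see that each of them identifies the space of orbits birationally with $U^2\times H^3$. Put $\Psi=F_{1,23}\circ F_{12,3}^{-1}$. The \emph{associator}
\[
\widetilde\Psi\colon(M_1\star M_2)\star M_3\to M_1\star(M_2\star M_3)
\]
is the identity on $M_1\times M_2\times M_3$, and acts on $U^2$ by $\Psi$ with $h_j=\hw_{M_j}$.

\begin{Main}\label{main1}
The map $\Psi$ is a positive isomorphism, and $(\mul,\star,\widetilde\Psi)$ is a monoidal category.
\end{Main}

\begin{Ex}\label{pgl2}
Let $G=\PGL_2$. Identify $H$ with $\Gm$ by the simple root, and write $u$ for $x_1(u)$. Then
\[
\overline\Delta_2=u+\frac{h_1}{u}+\frac{h_2}{u},\qquad \hw_2=\frac{h_1h_2}{u^2},
\]
and $\Psi$ sends $(u_1,u_2)$ to $(v_1,v_2)$, where $v_2=u_2+h_2/u_1$ and $v_1=u_1u_2/v_2$.
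\end{Ex}

\begin{Rmk}\label{conventions}
In \cite{BL}, a morphism may cover any positive map $H\to H$, and must cover some map $S_M\to S_N$. Neither condition can be kept as it stands.

First, give $H$ the potential $\sum\alpha_i$, and take $\hw$ to be either the identity or the inversion. The two objects would be isomorphic, yet for semisimple $G$ the functor of the next section sends them to $\bigoplus_\lambda V_\lambda$ and to $V_0$. We therefore work over the identity of $H$.

Second, the associator covers no map of the auxiliary tori. In Example \ref{pgl2}, the component $h_2h_3/v_2^2$ of $\pi_{\HH\star(\HH\star\HH)}$ depends on $u_2$, whereas $\pi_{(\HH\star\HH)\star\HH}$ does not. We therefore treat $\pi_M$ as a grading that morphisms need not respect. The associator does preserve every $\pi_{M_j}$ and $\hw_{M_j}$.
\end{Rmk}

\section{From Tropical Points to Tensor Products}\label{s:mod}

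The coweight lattice $X_*(H)$ is the weight lattice of the complex group $G^\vee$. Let $\Mod$ be the category of rational $G^\vee$-modules, that is, of direct sums of the $V_\lambda$. For an object $M$ of $\mul$ put
\[
\V(M)=\bigoplus_{\xi\in M^t,\ \hw_M^t(\xi)\text{ dominant}}V_{\hw_M^t(\xi)},
\]
and let $\V_\sigma(M)$ be the sum of the terms with $\pi_M^t(\xi)=\sigma$. A morphism $f\colon M\to N$ satisfies $\Phi_M^t\leqslant\Phi_N^t\circ f^t$, so $f^t$ maps $M^t$ to $N^t$. Let $\V(f)$ send the summand indexed by $\xi$ identically to the summand indexed by $f^t(\xi)$. This makes $\V$ a functor.

For $\lambda,\nu\in X_*(H)$, let $T_{\lambda,\nu}$ be the set of tropical points of $\HH\star\HH$ with $h_1^t=\lambda$ and $h_2^t=\nu$.

\begin{Thm}\label{count}
The set $T_{\lambda,\nu}$ is empty unless $\lambda$ and $\nu$ are dominant. If they are dominant, then $T_{\lambda,\nu}$ is finite, $\hw_2^t$ takes dominant values on it, and
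\[
V_\lambda\otimes V_\nu\cong\bigoplus_{\tau\in T_{\lambda,\nu}}V_{\hw_2^t(\tau)}.
\]
\end{Thm}

\begin{Main}\label{main2}
{\rm(a)} There are isomorphisms $J_{M,N}\colon\V(M)\otimes\V(N)\to\V(M\star N)$, natural in $M$ and $N$. They restrict to isomorphisms
\[
I_\lambda\big(\V_{\sigma}(M)\big)\otimes I_\nu\big(\V_{\sigma'}(N)\big)\cong\V_{\sigma,\sigma',\lambda,\nu}(M\star N),
\]
where $I_\lambda$ denotes the isotypic component of type $V_\lambda$.

{\rm(b)} The usual tensor product on $\Mod$ has an associativity constraint $\mathbf a$, satisfying the pentagon axiom, for which $(\V,J)$ is a monoidal functor. That is,
\begin{equation}\label{hexagon}
\V(\widetilde\Psi)\circ J_{M_1\star M_2,M_3}\circ(J_{M_1,M_2}\otimes\id)
=J_{M_1,M_2\star M_3}\circ(\id\otimes J_{M_2,M_3})\circ\mathbf a .
\end{equation}
\end{Main}

Iterating (a), the tropical points of an $n$-fold product of copies of $\HH$ count the multiplicities in $V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_n}$. The next statement is not used in the proofs. It shows that the change of constraint in (b) cannot be avoided.

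\begin{Pro}\label{nogo}
For $G=\PGL_2$, no natural isomorphisms $J_{M,N}$ satisfy \eqref{hexagon} with $\mathbf a$ the usual associativity constraint.
\end{Pro}

\section{Proofs of Results in Section \ref{s:mult}}

\begin{proof}[Proof of Theorem \ref{main1}]
A generic $U^4$-orbit in $G^3$ contains exactly one triple of the form $(h_1\wo,\,g,\,h_3\wo)$. Take the two Gauss decompositions
\[
g=bu=vb',\qquad b,b'\in B^-,\quad u,v\in U.
\]
For this triple $g_1g_2\in B\,\wo\,u$ and $g_2g_3\in v\,\wo B$. Therefore
\[
F_{12,3}=\big(L(b),\,u;\ h_1,\hw(b),h_3\big),\qquad
F_{1,23}=\big(v,\,R(b');\ h_1,\hw(b'),h_3\big).
\]
Thus $\Psi$ fixes $h_1$ and $h_3$, and on the other coordinates it is the composite
\[
\big(L(b),\hw(b),u\big)\longmapsto(b,u)\longmapsto(v,b')\longmapsto\big(v,\hw(b'),R(b')\big).
\]
The outer arrows are positive isomorphisms by Lemma \ref{twist}, and the middle one by Lemma \ref{exchange}. This proves the first assertion.

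In terms of triples, the potentials of $(\HH\star\HH)\star\HH$ and $\HH\star(\HH\star\HH)$ both equal
\[
\Phi_{BK}(g_1)+\Phi_{BK}(g_2)+\Phi_{BK}(g_3)-\Phi_{BK}(g_1g_2g_3),
\]
and both maps to $H$ equal $\hw(g_1g_2g_3)$. So $\Psi$ preserves the potential and $\hw$.

For the pentagon, take a generic quadruple $(g_1,\ldots,g_4)$. To a bracketing of $g_1g_2g_3g_4$ attach the point of $U^3\times H^4$ formed by the four elements $\hw(g_j)$ and the elements $\pi(g',g'')$, one for each of the three multiplications $g'\cdot g''$ performed. An edge of the pentagon for four copies of $\HH$ applies $\Psi$ to one of the triples
\[
(g_1,g_2,g_3),\quad(g_2,g_3,g_4),\quad(g_1g_2,g_3,g_4),\quad(g_1,g_2g_3,g_4),\quad(g_1,g_2,g_3g_4).
\]
Hence it carries the point attached to its source to the point attached to its target. The point attached to $((g_1g_2)g_3)g_4$ is generic, because $\pi(g_1\cdots g_{j-1},g_j)$ can be prescribed by the choice of $L(g_j)$. So the pentagon commutes.

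All these are identities between positive maps, so they survive the substitution $h_j=\hw_{M_j}$. Thus $\widetilde\Psi$ is an isomorphism in $\mul$ and satisfies the pentagon axiom. It is natural because it involves the $M_j$ only through the maps $\hw_{M_j}$.
\end{proof}

\section{Proofs of Results in Section \ref{s:mod}}

Fix $i\in I$. For $b=\gamma y(a)$, $c\in\Gm$ and $0\leqslant k\leqslant m$, put
\[
P_k=\sum_{l\leqslant k,\ i_l=i}a_l,\qquad Q_k=\sum_{l>k,\ i_l=i}a_l,\qquad
\varepsilon_i=P_k+Q_k,\qquad c_k=\frac{cP_k+Q_k}{\varepsilon_i}.
\]
Here $\varepsilon_i$ is independent of $k$, and it is nonzero because $i$ occurs in the reduced word. Define $e_i^c(b)=b'=\gamma'y(a')$ by
\begin{equation}\label{action}
\gamma'=\gamma\,c^{-\alpha_i^\vee},\qquad
a'_k=\begin{cases}a_k/(c_{k-1}c_k),& i_k=i,\\[2pt]
a_k\,c_k^{-\langle\alpha_{i_k},\alpha_i^\vee\rangle},& i_k\neq i.\end{cases}
\end{equation}
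This is visibly a positive map of $(b,c)$.

\begin{Lem}\label{operators}
The map $e_i^c$ preserves $\hw$, its inverse is $e_i^{1/c}$, and there is a rational function $f_i$ on $B^-$ such that
\begin{equation}\label{change}
\Phi_{BK}(e_i^c(b))=f_i(b)+\frac{c}{\varepsilon_i}+\frac{\alpha_i(\gamma)}{c\,\varepsilon_i}.
\end{equation}
\end{Lem}
\begin{proof}
Put $s=(c-1)/\varepsilon_i$, so that $c_k=1+sP_k$, $c_0=1$ and $c_m=c$. Induction on $k$, using \eqref{R1} with $r=c_k/c_{k-1}$ when $i_k=i$, gives
\[
y_{i_k}(a_k)\cdots y_{i_1}(a_1)\,x_i(s)=x_i(s/c_k)\,c_k^{-\alpha_i^\vee}\,y_{i_k}(a'_k)\cdots y_{i_1}(a'_1).
\]
Hence $b\,x_i(s)=x_i(s')\,b'$ with $s'=\alpha_i(\gamma)s/c$. By \eqref{linear}, $\hw(b')=\hw(b)$ and $\Phi_{BK}(b')=\Phi_{BK}(b)+s-s'$, which is \eqref{change}. For $i_k=i$ we have $sa'_k=1/c_{k-1}-1/c_k$. Summing gives $1-s\,\varepsilon_i(b')=1/c$. So the equation $b'x_i(-s)=x_i(-s')b$ says that $e_i^{1/c}(b')=b$.
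\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
In this proof all coordinates and maps are tropical, and we omit the superscript $t$. Thus a point of $B^-$ is a pair $\xi=(\gamma,a)\in X_*(H)\times\Z^m$, and
\[
\varepsilon_i=\min\{a_k\mid i_k=i\}=\min(P_k,Q_k),\qquad c_k=\min(c+P_k,Q_k)-\varepsilon_i,
\]
where an empty minimum is $+\infty$. For a coweight $\mu$ write $\mu_i=\langle\alpha_i,\mu\rangle$. For any $\lambda\in X_*(H)$ let
\[
\mathcal B_\lambda=\{\xi\mid\hw(\xi)=\lambda,\ \Phi_{BK}(\xi)\geqslant0\}.
\]
By Proposition \ref{model},
\[
T_{\lambda,\nu}=\{\xi\in\mathcal B_\lambda\mid a_k\geqslant-\nu_{i_k}\text{ for all }k\},\qquad \hw_2=\gamma+\nu.
\]
By \eqref{gauss} and \eqref{change}, $\Phi_{BK}(e_i^c\xi)=\min\big(v_\xi(f_i),\,c-\varepsilon_i,\,\gamma_i-c-\varepsilon_i\big)$. If $\xi\in\mathcal B_\lambda$, all three terms are nonnegative at $c=0$. Therefore $\varepsilon_i\leqslant\min(0,\gamma_i)$, and for $c\in\Z$
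\begin{equation}\label{string}
e_i^c\xi\in\mathcal B_\lambda\iff\varepsilon_i\leqslant c\leqslant\gamma_i-\varepsilon_i.
\end{equation}
On $T_{\lambda,\nu}$ we get $-\nu_i\leqslant\varepsilon_i\leqslant\min(0,\gamma_i)$. So if this set has a point $\xi$, then $\nu$ and $\gamma+\nu$ are dominant. From now on let $\nu$ be dominant.

\medskip
\emph{Step 1: $\mathcal B_\lambda$ is finite, and $\ch\mathcal B_\lambda:=\sum_{\xi\in\mathcal B_\lambda}e^\gamma$ is $W$-invariant.}
The value $c=\gamma_i$ satisfies \eqref{string}. So $\xi\mapsto e_i^{\gamma_i}\xi$ is an involution of $\mathcal B_\lambda$, and it replaces $\gamma$ by $s_i\gamma$. By \eqref{formulas}, a point of $\mathcal B_\lambda$ satisfies
\begin{equation}\label{weight}
p_k\geqslant0\text{ for all }k,\qquad \gamma=\lambda-\sum_kp_k\beta_k=\lambda+\sum_ka_k\beta_k,
\end{equation}
and it is determined by $p$. Hence each $\gamma$ occurs finitely often, and $\gamma\leqslant\lambda$ in the dominance order. By symmetry also $w_0\gamma\leqslant\lambda$. Thus $w_0\lambda\leqslant\gamma\leqslant\lambda$, which leaves finitely many $\gamma$.

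\medskip
\emph{Step 2: cancellation.}
Let $\rho$ be half the sum of the positive coroots, and put $A(\mu)=\sum_{w\in W}(-1)^{\ell(w)}e^{w(\mu+\rho)}$. We claim that
\begin{equation}\label{cancel}
\ch\mathcal B_\lambda\cdot A(\nu)=\sum_{\xi\in\mathcal B_\lambda}A(\gamma+\nu)=\sum_{\xi\in T_{\lambda,\nu}}A(\gamma+\nu).
\end{equation}
The first equality follows from the $W$-invariance in Step 1. For the second, take $\xi\in\mathcal B_\lambda\setminus T_{\lambda,\nu}$, and let $k$ be the least index with $a_k<-\nu_{i_k}$. Put
\[
i=i_k,\qquad c=\gamma_i+\nu_i+1,\qquad \xi'=(\gamma',a')=e_i^c\xi.
\]
Since $\varepsilon_i\leqslant a_k$ and $\varepsilon_i\leqslant\gamma_i$, we have
\begin{equation}\label{two}
\varepsilon_i<-\nu_i,\qquad \varepsilon_i-c<-\nu_i.
\end{equation}
The first inequality gives $c\leqslant\gamma_i-\varepsilon_i$, and the second gives $c\geqslant\varepsilon_i$. So $\xi'\in\mathcal B_\lambda$ by \eqref{string}.

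For $l<k$, the choice of $k$ gives $P_l\geqslant-\nu_i$. By \eqref{two}, $Q_l=\varepsilon_i$ and $c+P_l>\varepsilon_i$, so $c_l=0$. By \eqref{action}, $a'_l=a_l$ for all $l<k$. At the index $k$ we have $P_k=a_k$ and $c_{k-1}=0$, so
\[
a'_k=a_k-c_k=\max\big(\varepsilon_i-c,\ a_k+\varepsilon_i-Q_k\big)<-\nu_i,
\]
by \eqref{two} and $\varepsilon_i\leqslant Q_k$. Thus $\xi'$ also lies outside $T_{\lambda,\nu}$, with the same least index $k$. Its value of $c$ is $\gamma'_i+\nu_i+1=-c$. Hence $\xi\mapsto\xi'$ is an involution of $\mathcal B_\lambda\setminus T_{\lambda,\nu}$.

Finally, $\gamma'+\nu+\rho=s_i(\gamma+\nu+\rho)$, so $A(\gamma'+\nu)=-A(\gamma+\nu)$. Paired points cancel and fixed points contribute zero. This proves \eqref{cancel}.

\medskip
\emph{Step 3: the case $\nu=0$.}
A point of $T_{\lambda,0}$ has all $a_k\geqslant0$. As the $\beta_k$ are positive coroots, \eqref{weight} forces $a=0$ and $\gamma=\lambda$. At the point $(\lambda,0)$ we have $p=q=0$. By \eqref{formulas}, this point lies in $\mathcal B_\lambda$ exactly when $\lambda$ is dominant. So \eqref{cancel} says that $\ch\mathcal B_\lambda\cdot A(0)$ equals $A(\lambda)$ if $\lambda$ is dominant, and $0$ otherwise. In the second case $\mathcal B_\lambda$ is empty, and so is every $T_{\lambda,\nu}$. In the first case $\ch\mathcal B_\lambda=\ch V_\lambda$, by Weyl's formula $\ch V_\mu=A(\mu)/A(0)$.

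\medskip
For dominant $\lambda$ and $\nu$, dividing \eqref{cancel} by $A(0)$ now gives
\[
\ch V_\lambda\cdot\ch V_\nu=\sum_{\xi\in T_{\lambda,\nu}}\ch V_{\gamma+\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) Choose once and for all an isomorphism $j_{\lambda,\nu}$ as in Theorem \ref{count} for each dominant pair. A sum of potentials tropicalizes to a minimum, so
\[
(M\star N)^t=\bigsqcup_{(\xi,\zeta)\in M^t\times N^t}T_{\hw_M^t(\xi),\,\hw_N^t(\zeta)}.
\]
By Theorem \ref{count}, only the pairs $(\xi,\zeta)$ with dominant weights $(\lambda,\nu)$ contribute. These pairs also index the summands $V_\lambda\otimes V_\nu$ of $\V(M)\otimes\V(N)$. Let $J_{M,N}$ be $j_{\lambda,\nu}$ on each such summand. It is an isomorphism and respects the gradings. It is natural because a morphism $f\star g$ changes the index $(\xi,\zeta)$, but fixes $\lambda$, $\nu$ and the point of $T_{\lambda,\nu}$.

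(b) Solve \eqref{hexagon} for $\mathbf a$. The resulting map preserves the summand indexed by any $(\xi_1,\xi_2,\xi_3)\in M_1^t\times M_2^t\times M_3^t$. On that summand it is an isomorphism
\[
(V_{\lambda_1}\otimes V_{\lambda_2})\otimes V_{\lambda_3}\to V_{\lambda_1}\otimes(V_{\lambda_2}\otimes V_{\lambda_3})
\]
built from the maps $j$ and $\Psi^t$, so it depends only on the weights $\lambda_1,\lambda_2,\lambda_3$ of the three points. By semisimplicity and Schur's lemma, these isomorphisms extend to a natural isomorphism $\mathbf a$ on all triples of modules. It satisfies \eqref{hexagon} by construction.

By \eqref{hexagon} and naturality, $J$ identifies the pentagon of $\mathbf a$ for four copies of $\V(\HH)$ with the image under $\V$ of the pentagon for four copies of $\HH$. The latter commutes by Theorem \ref{main1}. Every irreducible module is a summand of $\V(\HH)=\bigoplus_\lambda V_\lambda$, so the pentagon of $\mathbf a$ commutes for all modules.
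\end{proof}

\begin{proof}[Proof of Proposition \ref{nogo}]
We use Example \ref{pgl2}. Here $X_*(H)=\Z$, and $V=V_1$ is the standard module of $G^\vee=\SL_2$. Suppose that $J$ exists, and consider \eqref{hexagon} for three copies of $\HH$. Each module in this diagram is graded by the weights $(\lambda_1,\lambda_2,\lambda_3)$ of the three copies.

For $d\geqslant2$, let $C_d$ be $\Gm$ with zero potential and $\hw(z)=z^d$. Then $z\mapsto z^d$ is a morphism $C_d\to\HH$. Inserted in the $j$-th argument, it has as image the part where $d$ divides $\lambda_j$. Dividing by all these images leaves the parts of degree $(1,1,1)$. By naturality, every arrow in \eqref{hexagon} induces an isomorphism of these quotients, and we work in them from now on. In the same way, $J_{\HH,\HH}$ induces an isomorphism $V\otimes V\cong V_2\oplus V_0$, where the summands $V_2\cong S^2V$ and $V_0\cong\Lambda^2V$ are indexed by $u^t=0$ and $u^t=1$.

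For $k=0,1$, the map $z\mapsto(u,h_1,h_2)=(z^k,z,z)$ is a morphism $\Gm\to\HH\star\HH$, if $\Gm$ carries the pulled back potential and $\hw$. In degree $(1,1)$ its image is the point $u^t=k$. Naturality for $k=1$ shows that $J_{\HH\star\HH,\HH}\circ(J_{\HH,\HH}\otimes\id)$ maps $\Lambda^2V\otimes V$ into the summands with $u_1^t=1$. Naturality for $k=0$ shows that $J_{\HH,\HH\star\HH}\circ(\id\otimes J_{\HH,\HH})$ maps $V\otimes S^2V$ into the sum of the summands with $v_2^t=0$. It maps onto this sum, since both spaces have dimension $6$.

But $u_1^t=1$ implies $v_2^t=\min(u_2^t,0)=0$. So \eqref{hexagon} forces $\Lambda^2V\otimes V\subset V\otimes S^2V$. This is absurd, because a tensor that is skew in its first two slots and symmetric in its last two is zero.
\end{proof}

\end{document}
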